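\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[hypertexnames=false]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\ov}{\overline}

\title[Saturation without symmetry]{Collapse or saturation without symmetry for the Lorentz--Minkowski mean curvature equation, and regularity of the limiting nodal set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

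\begin{abstract}
We study the limit $\mu\to+\infty$ of arbitrary solutions of
$$
-\dive\left(\frac{\nabla u}{\sqrt{1-|\nabla u|^2}}\right)=\lambda u+\mu g(u)\quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega,
$$
where $\Omega\subset\R^N$ is any bounded domain and $g(s)$ has the sign of $s$ and is comparable to a power near zero. We first prove that, up to a subsequence, the solutions either collapse to zero or saturate the gradient constraint almost everywhere in $\Omega$. Boscaggin, Colasuonno and Ziegele obtained this dichotomy for radial solutions with a fixed number of zeros; we need no symmetry and no nodal or variational information. We then show that, when $g$ is a power, the nodal set of a saturated limit has locally finite $(N-1)$-dimensional measure and is a $C^{1,\alpha}$ hypersurface outside a closed set of dimension at most $N-2$. In a convex domain its total measure is finite. The main tool is a monotonicity formula on Lorentzian balls for the lightlike limit graph.
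\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this paper is the behaviour for large $\mu$ of the solutions of
\begin{equation}\label{eq:main}
\begin{cases}
\displaystyle-\dive\left(\frac{\nabla u}{\sqrt{1-|\nabla u|^2}}\right)=\lambda u+\mu g(u)&\text{in }\Omega,\\[2mm]
u=0&\text{on }\partial\Omega.
\end{cases}
\end{equation}
Here $\Omega\subset\R^N$, $N\ge2$, is bounded, open and connected, $\lambda\in\R$ is fixed, and:
\begin{enumerate}
\item[$(g_1)$] $g:\R\to\R$ is continuous;
\item[$(g_2)$] for some $\gamma>1$, the ratio $g(s)s/|s|^\gamma$ stays between two positive constants for small $s\ne0$;
\item[$(g_3)$] $g(s)s>0$ whenever $s\neq0$.
\end{enumerate}
We write $G(s)=\int_0^sg$. A solution is a function $u\in C^1(\Omega)\cap C(\ov\Omega)$ which vanishes on $\partial\Omega$, has $|\nabla u|<1$ in $\Omega$, and satisfies the equation in the sense of distributions. Extended by zero, it belongs to
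\[
K_0:=\{v:\R^N\to\R\ :\ v\text{ is $1$-Lipschitz and }v=0\text{ outside }\Omega\}.
\]

Problem \eqref{eq:main} prescribes the mean curvature of a spacelike graph in Lorentz--Minkowski space. The basic theory of this operator is due to Bartnik and Simon \cite{BaSi82}, and a variational framework for \eqref{eq:main} was set up in \cite{BeJeMa14}. For superlinear $g$, Boscaggin, Colasuonno and Ziegele \cite{BCZa} found two opposite behaviours as $\mu\to+\infty$: a min--max solution tends to zero, while a positive minimizer tends to $\dist(\cdot,\partial\Omega)$, whose gradient has length one. In \cite{BCZb} they proved that nothing in between can happen for \emph{radial} solutions in a ball with a \emph{fixed number of zeros}: every nonzero limit is a piecewise affine function of $|x|$ with slopes $\pm1$. Their proof takes place in the phase plane, and it uses the nodal count to keep the limiting trajectory away from the origin.

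On a general smooth domain and for odd $g$, Boscaggin and Ziegele \cite{BoZi26} obtained arbitrarily many solutions of negative energy. They suggested that these should correspond to the large radial solutions, and left the identification open. One is thus led to the following question.
\begin{quote}
\emph{Does the alternative between collapse and saturation hold for all solutions on all domains, and what replaces the piecewise affine profiles?}
\end{quote}

Our first theorem answers the first half of the question. It involves the limit problem
\begin{equation}\label{eq:limit}
u\in K_0,\qquad \int_\Omega g(u)(v-u)\,dx\le0\quad\text{for every }v\in K_0 .
\end{equation}

\begin{theorem}\label{thm:dichotomy}
Assume $(g_1)$, $(g_2)$ and $(g_3)$, and let $\{u_\mu\}_\mu$ be any family of solutions of \eqref{eq:main}. Along a subsequence of any sequence $\mu\to+\infty$, the functions $u_\mu$ converge uniformly to a solution $u_\infty$ of \eqref{eq:limit}, and one of the following holds:
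\begin{enumerate}
\item $u_\infty\equiv0$;
\item the nodal set $\Gamma:=\{x\in\Omega:u_\infty(x)=0\}$ has Lebesgue measure zero,
\[
|u_\infty|=\dist(\cdot,\Gamma\cup\partial\Omega)\ \text{ in }\Omega,\qquad|\nabla u_\infty|=1\ \text{ a.e. in }\Omega,
\]
and $u_\infty$ changes sign in every neighbourhood of every point of $\Gamma$. Moreover, $u_\mu\to u_\infty$ strongly in $W^{1,p}(\Omega)$ for all $p<\infty$, and $\{x\in\ov\Omega:u_\mu(x)=0\}\to\Gamma\cup\partial\Omega$ in the Hausdorff distance.
\end{enumerate}
The properties of $u_\infty$ in {\rm(2)} hold for every nonzero solution of \eqref{eq:limit}.
\end{theorem}

It is easy to see that $|\nabla u_\infty|=1$ almost everywhere on $\{u_\infty\ne0\}$. The content of the theorem is that a family cannot saturate in one part of $\Omega$ and collapse, through ever finer oscillations, in another. This is a unique continuation principle from sets of positive measure for \eqref{eq:limit}, a problem in which no ellipticity is left.

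The second theorem describes the saturated profiles for the model nonlinearity. It is the counterpart in several variables of the fact that a radial limit has finitely many zeros, all of them simple.

\begin{theorem}\label{thm:regularity}
Let $g(s)=|s|^{\gamma-2}s$ with $\gamma>1$, let $u\not\equiv0$ solve \eqref{eq:limit}, and let $\Gamma=\{x\in\Omega:u(x)=0\}$. Then:
\begin{enumerate}
\item there is a relatively closed set $S\subset\Gamma$, of Hausdorff dimension at most $N-2$, such that $\Gamma\setminus S$ is an embedded $C^{1,\alpha}$ hypersurface across which $u$ changes sign, where $\alpha=\alpha(N,\gamma)>0$;
\item $\HH^{N-1}(\Gamma\cap K)<\infty$ for every compact $K\subset\Omega$, and $\HH^{N-1}(\Gamma)<\infty$ if $\Omega$ is convex;
\item if $N=2$, then $S$ is discrete and, near each $z\in S$, the set $\Gamma$ consists of finitely many arcs ending at $z$. The nodal set of any limit of $u(z+r\,\cdot)/r$ as $r\to0$ consists of at least two lines meeting at equal angles. If in addition $\Omega$ is convex, $u$ has finitely many nodal domains.
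\end{enumerate}
\end{theorem}

The bound $N-2$ is optimal. Indeed, in a ball centered at the origin, the function $\operatorname{sign}(x_1x_2)\dist(x,\{x_1x_2=0\}\cup\partial\Omega)$ solves \eqref{eq:limit}, by reflection and Lemma \ref{lem:balance} below.

For $g(s)=s$, the nonzero solutions of \eqref{eq:limit} are the normalized eigenfunctions of the $L^2$-subdifferential of the Lipschitz constant, studied by Bungert, Korolev and Burger \cite{BKB20}. They proved that the nodal set of an eigenfunction is negligible if $\{u\ne0\}$ has Lipschitz boundary and $u$ admits a calibration in $H(\dive)$ \cite[Proposition 2.13]{BKB20}, and left the general case open. Theorems \ref{thm:dichotomy} and \ref{thm:regularity} settle it.

Here is an outline of the proofs. A solution of \eqref{eq:limit} is a signed distance function, and the masses of $g(u)$ on the two sides of $\Gamma$ cancel along each normal segment. Suppose that $0\in\Gamma$. We measure the region between the graph of $u$ and the hyperplane $t=0$ by means of
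\[
V(\rho)=\int_{\R^N}\int_0^{u(x)}g(t)\,\bigl(\rho^2+t^2-|x|^2\bigr)_+\,dt\,dx .
\]
The Lorentzian quantity $|x|^2-u(x)^2$ is affine along each normal segment. Because of this, the cancellation of mass gives a sign to the variation of $V$ under dilations. For a power we find that
\[
\theta(\rho)=\rho^{-N-\gamma-2}\,V(\rho)\quad\text{is nonincreasing}.
\]
For general $g$ a doubling inequality survives, and this is enough for Theorem \ref{thm:dichotomy}. The regularity comes from a second identity, generated by Lorentz boosts. It shows that once $\theta$ is large, it grows like a negative power of $\rho$ as $\rho\to0$, which forces $\Gamma$ to flatten at a H\"older rate. At the points where $\theta$ stays bounded, the blow-ups are homogeneous.

Several ingredients have well-known antecedents. Lorentzian balls, with a monotonicity formula for the area of a spacelike graph, were used in \cite{BaSi82}; our limit graphs are lightlike and carry no area. The balance of mass along rays is familiar from Monge's problem \cite{EvGa99}. Our use of the Brenier map is borrowed from Serre \cite{Se18}, and its combination with a doubling inequality follows the pattern of \cite{FaSt84}. The growth estimate for $\theta$ plays the role of the epiperimetric inequality in \cite{We99}. We also use Federer's dimension reduction, and a covering argument of the type found in \cite{HaSi89,HHL98}. Structure theorems similar to Theorem \ref{thm:regularity} are known for segregation problems governed by the Laplacian \cite{CaLi08,TaTe12}, where Almgren's frequency is available.

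Finally, alternative (2) occurs in infinitely many ways on any smooth domain. The existence of the solutions below is standard (compare \cite{BeJeMa14,BoZi26}); the point is the description of their limits.

\begin{corollary}\label{cor:genus}
Assume $(g_1)$--$(g_3)$, with $g$ odd and $\Omega$ of class $C^2$. For each $j\ge1$ and all large $\mu$, problem \eqref{eq:main} has a solution at the $j$-th genus level of the action, and every limit of such solutions as $\mu\to+\infty$ satisfies alternative {\rm(2)} of Theorem \ref{thm:dichotomy}. The limits change sign if $j\ge2$, and infinitely many different limits arise as $j$ varies.
\end{corollary}

We do not know whether Theorem \ref{thm:regularity} holds under $(g_1)$--$(g_3)$ alone. We also do not claim that the number of nodal domains is preserved in the limit, as it is in the radial case.

Section \ref{sec2} describes the geometry of the limit problem. Theorems \ref{thm:dichotomy} and \ref{thm:regularity} are proved in Sections \ref{sec3} and \ref{sec4}, and Corollary \ref{cor:genus} in Section \ref{sec5}. The integral identities that we need are derived in Appendix \ref{app}.

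\section{Preliminaries}\label{sec2}

The functions in $K_0$ are uniformly bounded. After changing $g$ outside a bounded interval, we may therefore assume that, for some $\kappa\ge1$,
\begin{equation}\label{eq:kappa}
\kappa^{-1}|s|^{\gamma-1}\le|g(s)|\le\kappa|s|^{\gamma-1}\qquad\text{for all }s\in\R .
\end{equation}
The letters $c,C$ denote positive constants depending only on $N,\gamma,\kappa$. Balls with no specified center are centered at the origin.

\subsection{Balanced distance functions}

A \emph{signed distance} is a $1$-Lipschitz function $u:\R^N\to\R$ such that $Z:=\{u=0\}$ is nonempty and $|u|=\dist(\cdot,Z)$. If $z\in Z$, $|n|=1$, $t\neq0$ and $u(z+tn)=t$, we call the segment $[z,z+tn]$ a \emph{ray}, with \emph{foot} $z$, \emph{direction} $n$ and \emph{length} $|t|$. We write $\pi(x)$ for the point of $Z$ nearest to $x$, when it is unique. It is unique at the interior points of rays. It is also unique at the points $x\notin Z$ where $u$ is differentiable, and there
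\[
|\nabla u(x)|=1,\qquad\pi(x)=x-u(x)\nabla u(x).
\]
Integrals containing $\pi$ are taken over $\R^N\setminus Z$.

A positive and a negative ray with the same foot have the same direction, by the equality case of the triangle inequality. Moreover, if $u(z+sn)=s$ for all $|s|\le b$, then
\begin{equation}\label{eq:flat}
|u(x)-n\cdot(x-z)|\le\frac{|x-z|^2}{2b}\qquad\text{for all }x\in\R^N.
\end{equation}
This follows from $b-|x-z-bn|\le u(x)\le|x-z+bn|-b$ and $\sqrt{1+s}\le1+s/2$.

\begin{definition}\label{def:balanced}
A signed distance $u$ is \emph{balanced} in an open set $D$ if the rays with foot in any given compact subset of $D$ have bounded length, and
\begin{equation}\label{eq:balance}
\int g(u)\,\phi(\pi(x))\,dx=0
\end{equation}
for every bounded Borel function $\phi$ with compact support in $D$.
\end{definition}

Since \eqref{eq:balance} states that a Radon measure on $D$ vanishes, it suffices to check it for continuous $\phi$.

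\begin{lemma}\label{lem:balance}
A function $u\in K_0$ solves \eqref{eq:limit} if and only if it is a signed distance balanced in $\Omega$.
\end{lemma}

\begin{proof}
Let $u$ solve \eqref{eq:limit}. The function $v=\operatorname{sign}(u)\dist(\cdot,Z)$ belongs to $K_0$, because a segment joining points where $u$ has opposite signs meets $Z$. Since $|v|\ge|u|$, we have $g(u)(v-u)\ge0$, and \eqref{eq:limit} gives $v=u$.

Let $d=\dist(\cdot,\partial\Omega)$. Collapse $\partial\Omega$ to a point $*$, and give $\Omega\cup\{*\}$ the compact metric
\[
\varrho(x,y)=\min\{|x-y|,\,d(x)+d(y)\},\qquad\varrho(x,*)=d(x).
\]
Then $K_0$ is the set of $1$-Lipschitz functions vanishing at $*$. By \eqref{eq:limit}, $u$ maximizes $\int v\,d\sigma$ over this set, where $\sigma=g(u)\,dx-(\int g(u))\,\delta_*$ has total mass zero. By the Kantorovich--Rubinstein theorem \cite[Theorems 1.3 and 1.14]{Vi03}, this maximum equals $\int\varrho\,dP$ for some measure $P\ge0$ with marginals $\sigma^+$ and $\sigma^-$. Hence $u(x)-u(y)=\varrho(x,y)$ for $P$-a.e.\ $(x,y)$.

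For almost every such pair $u(x)\ge0\ge u(y)$, and each point is either $*$ or has a unique nearest point in $Z$. If $x,y\in\Omega$ and $\varrho(x,y)=|x-y|$, the zero of $u$ on $[x,y]$ is equal to both $\pi(x)$ and $\pi(y)$. In all other cases $|u|=d$ at those of the two points which lie in $\Omega$, so their feet are on $\partial\Omega$. With the convention $\phi(\pi(*))=0$, we get $\phi(\pi(x))=\phi(\pi(y))$ for $P$-a.e.\ $(x,y)$. Integrating gives \eqref{eq:balance}.

Conversely, if $u$ is balanced, \eqref{eq:balance} extends to $\phi=v\in K_0$ by approximation. Thus $\int g(u)v=\int g(u)(v-v\circ\pi)\le\int g(u)u$.
\end{proof}

Next we show that every ray continues across $Z$ for a definite fraction of its length.

\begin{lemma}\label{lem:prolong}
There is $\tau=\tau(N,\gamma,\kappa)\in(0,1/2]$ with the following property. If $u$ is balanced in $D$ and has a ray with foot $z\in D$, direction $n$ and length $\ell$, then $u(z+sn)=s$ for all $|s|\le\tau\ell$.
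\end{lemma}

\begin{proof}
We treat positive rays; negative rays are symmetric. Fix $\tau\le1/2$ with $2^N\kappa^2(4\tau)^{\gamma-1}\le1/2$. Given $T>0$ and a compact set $K\subset D$, let
\[
Z_0=\bigl\{z\in Z\cap K:\ \dist(z,\{u\ge T\})=T,\ \dist(z,\{u\le-\tau T\})>\tau T\bigr\}.
\]
These are the feet in $K$ having a positive ray of length $T$ but no negative ray of length $\tau T$. Let $A^\pm$ be the set of points $x$ with $\pm u(x)>0$ for which $\pi(x)$ is defined and lies in $Z_0$. On $A^-$ we have $|u|<\tau T$.

For $x\in A^-$, let $y(x)$ be the endpoint of the positive ray of length $T$ with foot $\pi(x)$. Then $|x-y(x)|=T-u(x)$, so $y(x)$ is a point of $\{u\ge T\}$ nearest to $x$. It follows that $(y(x)-y(x'))\cdot(x-x')\ge0$ for $x,x'\in A^-$. Therefore $f(x)=(x+y(x))/2$ satisfies $|f(x)-f(x')|\ge|x-x'|/2$. The point $f(x)$ is interior to the ray $[\pi(x),y(x)]$, and $u(f(x))\ge T/4$. Hence
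\[
|A^-|\le2^N\,|A^+\cap\{u\ge T/4\}|.
\]
By \eqref{eq:balance} and \eqref{eq:kappa},
\[
\int_{A^+}|g(u)|=\int_{A^-}|g(u)|\le\kappa(\tau T)^{\gamma-1}|A^-|\le2^N\kappa^2(4\tau)^{\gamma-1}\int_{A^+}|g(u)|,
\]
and so $|A^+|=0$. Let $T$ run through the positive rationals and $K$ through an exhaustion of $D$. We obtain
\[
u\bigl(\pi(x)-\tau(x-\pi(x))\bigr)=-\tau u(x)
\]
for almost every $x$ with $u(x)>0$ and $\pi(x)\in D$. An interior point $z+sn$ of the given ray is a limit of such points, and their feet converge to $z$. Thus $u(z-\tau sn)=-\tau s$, and we let $s\to\ell$.
\end{proof}

In particular, all the rays with a given foot $z\in D$ have the same direction $n(z)$. The map $n$ is Borel, being continuous on the relatively closed set of feet of rays of length at least $1/j$, for each $j$. Since $\nabla u=n\circ\pi$ a.e.\ on $\pi^{-1}(D)\setminus Z$, condition \eqref{eq:balance} improves to
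\begin{equation}\label{eq:balance2}
\int g(u)\,\phi(\pi,\nabla u)\,dx=0
\end{equation}
for every bounded Borel $\phi(z,n)$ which vanishes for $z$ outside a compact subset of $D$.

\subsection{Lorentzian balls}

Let $u$ be a signed distance, and choose a center in $Z$, which we take as the origin. Let $\ell(\rho)$ be the supremum of the lengths of the rays with foot in $\ov B_\rho$, with $\ell(\rho)=0$ if there are none. When it is positive and finite, it is attained. Set
\begin{gather*}
q(x,t)=|x|^2-t^2,\qquad Q(x)=q(x,u(x))\ge0,\qquad L_\rho=\{x:Q(x)<\rho^2\},\\
U_\rho=\{(x,t):\ t\text{ lies strictly between $0$ and }u(x),\ q(x,t)<\rho^2\}.
\end{gather*}
If $(x,t)\in U_\rho$, then $q(x,t)\ge0$ and $x\in L_\rho$. We claim that
\begin{equation}\label{eq:bounded}
L_\rho\subset B_{2\rho+2\ell(\rho)} .
\end{equation}
Indeed, let $x\in L_\rho$ and let $z$ be a point of $Z$ nearest to $x/2$. From $|z-x/2|\le|x/2|$ we get $|z|^2\le x\cdot z$, and from $|x-z|\ge|u(x)|$ we get $2x\cdot z\le|z|^2+Q(x)$. Thus $|z|^2\le Q(x)<\rho^2$, and so $|x/2-z|\le\ell(\rho)$.

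Writing $\psi(s)=(\rho^2-s)_+$ and $dm=|g(t)|\,dx\,dt$, we have
\[
V(\rho)=\int_{U_\rho}\psi(q)\,dm .
\]
On an open interval where $\ell$ is finite, $V$ is of class $C^1$ and
\begin{equation}\label{eq:V'}
V'(\rho)=2\rho\,m(U_\rho),\qquad 2\int_{U_\rho}q\,dm=\rho V'-2V .
\end{equation}
Moreover,
\begin{equation}\label{eq:VG}
\int_{B_\rho}(\rho^2-|x|^2)\,G(u)\,dx\le V(\rho)\le\rho^2\int_{L_\rho}G(u)\,dx .
\end{equation}

Let $\xi=x\cdot\nabla u-u$. Almost everywhere outside $Z$ we have $x=\pi+u\nabla u$, whence
\begin{equation}\label{eq:affine}
\xi=\pi\cdot\nabla u,\qquad Q=|\pi|^2+2u\,\xi .
\end{equation}
Since $\psi$ is nonincreasing and $g(u)$ has the sign of $u$, the integrand in
\begin{equation}\label{eq:E}
\E(\rho):=\int g(u)\,\xi\,\bigl[\psi(|\pi|^2)-\psi(Q)\bigr]dx
\end{equation}
is \emph{pointwise nonnegative}. The dilation identity \eqref{eq:A1} can now be written as
\begin{equation}\label{eq:key}
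NV-2\int_{U_\rho}|x|^2\,dm+\int u\,g(u)\,\psi(Q)\,dx=\E(\rho)-\int g(u)\,\xi\,\psi(|\pi|^2)\,dx .
\end{equation}
If $u$ is balanced in $D$ and $\ov B_\rho\subset D$, the last integral vanishes by \eqref{eq:balance2} and \eqref{eq:affine}. In that case the left-hand side of \eqref{eq:key} is nonnegative.

\section{Proof of Theorem \ref{thm:dichotomy}}\label{sec3}

We begin with a doubling inequality, valid at scales larger than the amplitude of $u$.

\begin{lemma}\label{lem:doubling}
Let $u$ be balanced in $D$, with $0\in Z$ and $\ov B_\rho\subset D$. If $|u|\le\rho/(2\kappa)$ on $L_\rho$, then $\rho V'(\rho)\le CV(\rho)$.
\end{lemma}

\begin{proof}
By \eqref{eq:kappa}, \eqref{eq:A2} and \eqref{eq:V'},
\[
\int u\,g(u)\,\psi(Q)\,dx\le\kappa^2\gamma V+2\kappa^2\int_{U_\rho}t^2\,dm\le\kappa^2\gamma V+\tfrac14\rho V' .
\]
Also $2\int_{U_\rho}|x|^2dm\ge\rho V'-2V$. Hence \eqref{eq:key} gives $\frac34\rho V'\le(N+2+\kappa^2\gamma)V$.
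\end{proof}

\begin{proposition}\label{prop:ucp}
Let $u$ be balanced in a connected open set $D$. Then either $u\equiv0$ in $D$, or $|Z\cap D|=0$.
\end{proposition}

\begin{proof}
Assume that $u\not\equiv0$ in $D$.

\emph{Step 1: $Z\cap D$ has empty interior.} Otherwise, by connectedness, the interior of $Z$ has a boundary point in $D$. Take as origin an interior point of $Z$ so close to it that $\ov B_{2r}\subset D$, where $r=\dist(0,\R^N\setminus Z)>0$. If $u(x)\ne0$, then $|x|\ge r+|u(x)|$, so that $Q(x)\ge r^2+2r|u(x)|$. Thus $V(r)=0$, and $|u|\le(\rho^2-r^2)/(2r)$ on $L_\rho$ for $\rho\ge r$. Lemma \ref{lem:doubling} therefore applies on some interval $[r,r']$ with $r'>r$, and Gronwall's inequality gives $V(r')=0$. By \eqref{eq:VG}, $u$ vanishes in $B_{r'}$, contrary to the definition of $r$.

\emph{Step 2: doubling at a point of density.} Suppose that $|Z\cap D|>0$, and let $0\in D$ be a point of density one of $Z$. Since $|u|=\dist(\cdot,Z)$,
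\begin{equation}\label{eq:small}
\sup_{B_r}|u|=o(r)\qquad\text{as }r\to0 .
\end{equation}
For small $\rho$ and $|x|\ge2\rho$, this gives $|u(x)|\le|x|-\rho$ and hence $Q(x)\ge\rho^2$. So $L_\rho\subset B_{2\rho}$, and Lemma \ref{lem:doubling} applies for all small $\rho$. Integrating it, we get $V(6r)\le CV(r/2)$. Set $\Phi(r)=\int_{B_r}G(u)$. By \eqref{eq:VG} and Step 1,
\begin{equation}\label{eq:Phi}
0<\Phi(3r)\le C\,\Phi(r)\qquad\text{for all small }r .
\end{equation}

\emph{Step 3: conclusion.} Let $E=B_r\setminus Z$ and define $\varepsilon=\varepsilon(r)$ by $|E|=|B_{\varepsilon r}|$, so that $\varepsilon\to0$ as $r\to0$. By the theorems of Brenier and McCann \cite[Theorems 2.12 and 4.8]{Vi03}, there is a convex function $\varphi$ whose gradient pushes the Lebesgue measure on $E$ forward to that on $B_{\varepsilon r}$, and whose Alexandrov Hessian has determinant $1$ a.e.\ in $E$. Replacing $\varphi$ by the supremum of its supporting affine functions with slope in $B_{\varepsilon r}$, we may assume that it is $\varepsilon r$-Lipschitz on $\R^N$. By the arithmetic--geometric mean inequality, $\Delta\varphi\ge N\mathbf 1_E$ as measures.

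Let $Y=\nabla\varphi*\zeta$, where $\zeta$ is a standard mollifier. Then $Y$ is smooth and monotone, $|Y|\le\varepsilon r$, and $\dive Y\ge N\mathbf 1_E*\zeta$. Take $\eta\in C_c^\infty(B_{2r})$ with $\eta\ge0$, $\eta=1$ on $B_r$ and $|\nabla\eta|\le2/r$. Integrating by parts and using \eqref{eq:balance2},
\[
\int G(u)\,\eta\dive Y=-\int G(u)\,\nabla\eta\cdot Y-\int g(u)\,\nabla u\cdot\bigl[(\eta Y)(x)-(\eta Y)(\pi)\bigr].
\]
By \eqref{eq:small}, a ray with foot in $B_{2r}$ is shorter than $r$ when $r$ is small. So the last integrand vanishes outside $B_{3r}$. Since $\nabla u=(x-\pi)/u$, it is equal to
\[
\frac{g(u)}u\Bigl[\eta(x)\,(x-\pi)\cdot(Y(x)-Y(\pi))+(\eta(x)-\eta(\pi))\,(x-\pi)\cdot Y(\pi)\Bigr]\ge-2\varepsilon\,g(u)u .
\]
We let $\zeta$ tend to the Dirac mass and use $g(s)s\le CG(s)$. The result is $N\Phi(r)\le C\varepsilon\,\Phi(3r)$, which contradicts \eqref{eq:Phi} for small $r$.
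\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dichotomy}]
By the Arzel\`a--Ascoli theorem, $u_\mu\to u_\infty\in K_0$ uniformly along a subsequence. Given $v\in K_0$ and $\varepsilon>0$, test the equation with $\operatorname{sign}(v-u_\mu)(|v-u_\mu|-\varepsilon)_+$, which is Lipschitz with compact support in $\Omega$. For $|p|<1$ and $|p'|\le1$,
\[
\frac{p\cdot(p'-p)}{\sqrt{1-|p|^2}}\le\frac{|p|(1-|p|)}{\sqrt{1-|p|^2}}\le1 .
\]
Letting $\varepsilon\to0$, we obtain $\int(\lambda u_\mu+\mu g(u_\mu))(v-u_\mu)\le|\Omega|$. Dividing by $\mu$ and passing to the limit shows that $u_\infty$ solves \eqref{eq:limit}.

Let $u$ be any nonzero solution of \eqref{eq:limit}, with nodal set $\Gamma$. By Lemma \ref{lem:balance} and Proposition \ref{prop:ucp}, $|u|=\dist(\cdot,\Gamma\cup\partial\Omega)$ in $\Omega$ and $|\Gamma|=0$. Hence $|\nabla u|=1$ a.e.\ in $\Omega$. Every $z\in\Gamma$ is a limit of points where $u\ne0$, and therefore a limit of feet of rays. By Lemma \ref{lem:prolong}, $u$ takes both signs in every neighbourhood of $z$.

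Suppose now that $u_\infty\not\equiv0$. The gradients $\nabla u_\mu$ converge weakly in $L^2$, so
\[
\int_\Omega|\nabla u_\mu-\nabla u_\infty|^2\le2|\Omega|-2\int_\Omega\nabla u_\mu\cdot\nabla u_\infty\longrightarrow0 .
\]
Being bounded, they converge in every $L^p$ with $p<\infty$. Finally, limits of zeros of $u_\mu$ are zeros of $u_\infty$, and by the change of sign every neighbourhood of a point of $\Gamma$ contains zeros of $u_\mu$ for large $\mu$. By compactness, this is the Hausdorff convergence.
\end{proof}

\section{Proof of Theorem \ref{thm:regularity}}\label{sec4}

In this section $g(s)=|s|^{\gamma-2}s$ and $u$ is balanced in $D$. We set $\theta(\rho)=\rho^{-N-\gamma-2}V(\rho)$, and we write $\theta(z,\rho)$ and $\ell(z,\rho)$ when the center is $z\in Z$. The function $u_{z,r}(x)=u(z+rx)/r$ is balanced in $(D-z)/r$, and its value of $\theta$ at $(0,\rho)$ is $\theta(z,r\rho)$. By Fatou's lemma, $\theta(\cdot,\rho)$ is lower semicontinuous on $Z$.

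To treat the boundary of a convex domain together with the interior, we call $(u,D)$ a \emph{convex pair} if $D$ is convex (possibly $D=\R^N$), $u\not\equiv0$, $u$ vanishes outside $D$, and $\ell(z,\rho)$ is always finite. For such a pair the open ball $B_{|u(x)|}(x)$ lies in $D$ whenever $u(x)\ne0$. Thus all feet lie in $\ov D$, and a ray $[z,x]$ with foot $z\in\partial D$ is normal to a supporting hyperplane:
\begin{equation}\label{eq:support}
(x-z)\cdot(y-z)\ge0\qquad\text{for all }y\in\ov D .
\end{equation}
For $z\in Z$ and $R>0$, we say that $(z,R)$ is \emph{admissible} if $\ov B_R(z)\subset D$, or if $(u,D)$ is a convex pair and $z\in\ov D$.

\subsection{The monotonicity formula}

\begin{proposition}\label{prop:mono}
If $(0,R)$ is admissible, then
\begin{equation}\label{eq:mono}
-\rho\,\theta'(\rho)\ge\rho^{-N-\gamma-2}\,\E(\rho)\ge0\qquad\text{for }0<\rho\le R .
\end{equation}
If every $R$ is admissible and $\theta$ is constant, then $u$ is positively homogeneous of degree one.
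\end{proposition}

\begin{proof}
By \eqref{eq:A2} and \eqref{eq:V'}, the left-hand side of \eqref{eq:key} equals
\[
(N+\gamma)V-2\int_{U_\rho}q\,dm=(N+\gamma+2)V-\rho V' .
\]
In the last integral of \eqref{eq:key}, the points with foot in $D$ contribute zero, by \eqref{eq:balance2} and an exhaustion of $D$. Feet outside $D$ matter only for convex pairs. For these, \eqref{eq:support} with $y=0$ gives $u\xi=(x-\pi)\cdot\pi\le0$. So that integral is nonpositive, and \eqref{eq:mono} follows.

If $\theta$ is constant, the integrand in \eqref{eq:E} vanishes a.e.\ for every integer $\rho$. For fixed $x$ and large $\rho$ it equals $2|u|^\gamma\xi^2$. Since also $\nabla u=0$ a.e.\ on $Z$, we get $x\cdot\nabla u=u$ almost everywhere.
\end{proof}

Long rays near the center make $\theta$ large.

\begin{lemma}\label{lem:lower}
If $(0,2\rho)$ is admissible and $\tau\ell(\rho)\ge\rho$, then $\theta(2\rho)\ge c\,(\ell(\rho)/\rho)^{\gamma-1}$.
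\end{lemma}

\begin{proof}
By scaling, let $\rho=1$. Take a ray of length $\ell(1)$ with foot $z\in\ov B_1$ and direction $n$. Replacing $u$ by $-u$, we may assume that it is positive. Put $b=\tau\ell(1)\ge1$. Then $z\cdot n\le1/(2b)$: this follows from Lemma \ref{lem:prolong} and \eqref{eq:flat} if $z\in D$, and from \eqref{eq:support} if $z\in\partial D$. Consider the points $(x,t)$ with
\[
x=z+sn+w,\qquad w\perp n,\quad|w|<\tfrac14,\qquad\tfrac b4<t<\tfrac b2,\qquad\tfrac1{8b}<s-t<\tfrac1{4b}.
\]
Since $s\le3b/4$, they satisfy
\begin{gather*}
u(x)\ge b-|x-z-bn|\ge s-\frac{|w|^2}{2(b-s)}>t,\\
q(x,t)=|z+w|^2+2s\,z\cdot n+s^2-t^2\le\tfrac{25}{16}+\tfrac34+\tfrac5{16}<3 .
\end{gather*}
These points fill a subset of $U_2$ of Lebesgue measure $c$, on which $4-q\ge1$ and $g(t)\ge(b/4)^{\gamma-1}$.
\end{proof}

\subsection{Improvement of flatness}

The next proposition is the central step of the proof.

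\begin{proposition}\label{prop:growth}
There are $M,\beta>0$, depending only on $N$ and $\gamma$, with the following property. If $0\in Z$, $\ov B_{2\rho}\subset D$ and $\theta(\rho)\ge M$, then
\[
\theta(\rho)\le C\,(\ell(\rho)/\rho)^{\gamma-1}\qquad\text{and}\qquad-\rho\,\theta'(\rho)\ge\beta\,\theta(\rho).
\]
\end{proposition}

\begin{proof}
Let $\rho=1$, and write $\ell,V,\E$ for the values at $1$. If $\tau\ell<1$, then $V\le C$ by \eqref{eq:bounded}. So, for large $M$, we have $b:=\tau\ell\ge1$. Fix a ray of length $\ell$, with foot $z\in\ov B_1$ and direction $n$. By Lemma \ref{lem:prolong} and \eqref{eq:flat},
\begin{equation}\label{eq:Zflat}
|n\cdot z|\le\frac1{2b},\qquad|n\cdot y|\le\frac{C(1+|y|^2)}\ell\quad\text{for all }y\in Z .
\end{equation}

\emph{Step 1: the relevant sets lie in a tube.} Let $A=L_1\cup\{x\notin Z:|\pi(x)|<1\}$. On $L_1$ we have $|u|\le4\ell$, by \eqref{eq:bounded}. If $|\pi(x)|<1$, then $|u(x)|\le\ell$. Moreover, \eqref{eq:flat} for the ray ending at $x$, evaluated at the origin, gives $|u\xi|\le1/(2\tau)$. By \eqref{eq:affine}, it follows that $|u|\le4\ell$ and $Q\le1+1/\tau$ a.e.\ on $A$.

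Suppose that $t$ lies between $0$ and $u(x)$, endpoints included, with $|t|\le4\ell$ and $q(x,t)\le1+1/\tau$. We claim that
\begin{equation}\label{eq:tube}
|x-tn|\le C .
\end{equation}
This is clear for $t=0$, and by symmetry we may take $t>0$. The point $y=z-bn$ satisfies $u(y)=-b$ and $|y|^2\le b^2+2$. Hence $|x-y|\ge t+b$, which gives $2x\cdot y\le C-2tb$. With $k=t/b\le4/\tau$ we obtain
\[
|x+ky|^2\le(t^2+C)+k(C-2tb)+k^2(b^2+2)\le C .
\]
Since $x+ky=x-tn+kz$, this proves \eqref{eq:tube}.

In particular $|A|\le C\ell$. Moreover, the slice of $U_1$ at height $t$ lies in the intersection of $\ov B_C(tn)$ with the shell $\{|t|\le|x|\le\sqrt{t^2+1}\}$. It thus has measure at most $C/|t|$, and so $V\le C\ell^{\gamma-1}$. Together with Lemma \ref{lem:lower} and $\theta(1)\ge\theta(2)$, this gives
\begin{equation}\label{eq:Vell}
c\,\ell^{\gamma-1}\le V\le C\,\ell^{\gamma-1}.
\end{equation}

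\emph{Step 2: the boost identity.} By \eqref{eq:A3},
\[
\int g(u)\,\psi(Q)\,\pi\cdot n\,dx=(\gamma-1)\int_{U_1}\frac{x\cdot n}t\,\psi(q)\,dm .
\]
On $U_1$ we have $|x\cdot n/t-1|\le C_1/|t|$, where $C_1$ is the constant in \eqref{eq:tube}. Replacing $x\cdot n/t$ by $1$ in the last integral thus produces an error of at most $V/2$ on $\{|t|\ge2C_1\}$. On $\{|t|<2C_1\}$ the error is at most $C$, because there $|x|\le C$ and $|t|^{\gamma-2}$ is integrable. For large $M$, the right-hand side is therefore at least $(\gamma-1)V/4$.

On the other hand, $\int g(u)\psi(|\pi|^2)\,\pi\cdot n\,dx=0$ by \eqref{eq:balance}. Set $h=|\psi(Q)-\psi(|\pi|^2)|$, which vanishes outside $A$. Subtracting, we find
\begin{equation}\label{eq:boost}
cV\le\int_A|u|^{\gamma-1}\,|\pi\cdot n|\,h\,dx,\qquad\text{while}\qquad\E=\int_A|u|^{\gamma-1}\,|\xi|\,h\,dx .
\end{equation}

\emph{Step 3: conclusion.} By \eqref{eq:affine}, on $A$ we have $|\pi|^2\le1+8\ell|\xi|$ and $h\le8\ell|\xi|$. The first inequality and \eqref{eq:Zflat} give $|\pi\cdot n|\le C/\ell+C|\xi|$. The second gives
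\[
\int_A|u|^{\gamma-1}h\le\Bigl(\int_A|u|^{\gamma-1}\Bigr)^{1/2}\Bigl(\int_A|u|^{\gamma-1}h^2\Bigr)^{1/2}\le C\,\ell^{\gamma/2}\,(\ell\,\E)^{1/2}.
\]
Inserting these estimates in \eqref{eq:boost} and using \eqref{eq:Vell},
\[
V\le C\E+C(\ell^{\gamma-1}\E)^{1/2}\le C\E+C(V\E)^{1/2}.
\]
Thus $V\le C\E$, and \eqref{eq:mono} concludes the proof.
\end{proof}

From now on $\alpha=\min\{\beta/(\gamma-1),1/2\}$. In the next lemma we enlarge $M$ one last time, in a way depending only on $N$ and $\gamma$. We define
\[
F_r=\{z\in Z\cap D:\ (z,2r)\text{ is admissible and }\theta(z,r)\ge M\}.
\]

\begin{lemma}\label{lem:expansion}
If $z\in F_r$, then $\ov B_{2r}(z)\subset D$, and there is a unit vector $\nu(z)$ such that
\begin{equation}\label{eq:expansion}
|u(x)-\nu(z)\cdot(x-z)|\le C\,r^{-\alpha}|x-z|^{1+\alpha}\qquad\text{for }|x-z|\le r .
\end{equation}
In any ball of radius $cr$, the map $\nu$ is $\alpha$-H\"older continuous on $F_r$, and $F_r$ is contained in the graph of a $1$-Lipschitz function over a hyperplane.
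\end{lemma}

\begin{proof}
Let $z=0$, and assume first that $\ov B_{2r}\subset D$. By Propositions \ref{prop:mono} and \ref{prop:growth}, $\theta(\rho)\ge M(r/\rho)^\beta$ for $\rho\le r$. Let $n_\rho$ be the direction of a longest ray with foot in $\ov B_\rho$. By \eqref{eq:flat} and the upper bound for $\theta$ in Proposition \ref{prop:growth},
\begin{equation}\label{eq:decay}
\sup_{\ov B_{9\rho}}|u(x)-n_\rho\cdot x|\le\frac{C\rho^2}{\ell(\rho)}\le C\,M^{-1/(\gamma-1)}\,\rho\,(\rho/r)^\alpha,
\end{equation}
where $C$ does not change when $M$ is enlarged. Hence $|n_\rho-n_{\rho'}|\le C(\rho/r)^\alpha$ for $\rho/2\le\rho'\le\rho$. Summing a geometric series, $n_\rho$ converges to some $\nu$, with $|n_\rho-\nu|\le C(\rho/r)^\alpha$. Taking $\rho=|x|$ gives \eqref{eq:expansion}.

It remains to exclude that $(u,D)$ is a convex pair and $d:=\dist(0,\partial D)\le2r$. In that case $\theta(d/3)\ge M$ by monotonicity, so \eqref{eq:decay} holds with $d/3$ in place of both $\rho$ and $r$. For large $M$ it gives $|u(x)-n_{d/3}\cdot x|<d$ on $\ov B_{3d}$. By convexity, $\ov B_{3d}$ contains a closed ball of radius $d$ on which $u=0$. The maximum of $|n_{d/3}\cdot x|$ on that ball is at least $d$, a contradiction.

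Finally, let $z,z'\in F_r$ with $s=|z-z'|\le r/2$. Evaluating \eqref{eq:expansion} at $z'$, and then comparing the two expansions on $B_s(z')$, we get
\[
|\nu(z)\cdot(z'-z)|\le Cs\,(s/r)^\alpha,\qquad|\nu(z)-\nu(z')|\le C(s/r)^\alpha .
\]
These inequalities imply the last assertion.
\end{proof}

\subsection{Blow-ups and the singular set}

A subscript $k$ refers to the objects associated with $u_k$.

\begin{lemma}\label{lem:compact}
Let $u_k$ be balanced in $D_k$, with $0\in Z_k\cap\ov D_k$ and $\inf_k\theta_k(0,1)>0$. Assume that either $\dist(0,\R^N\setminus D_k)\to\infty$, or every $(u_k,D_k)$ is a convex pair. Then, along a subsequence, one of the following holds:
\begin{enumerate}
\item[(a)] $\inf\{\theta_k(y,1):y\in Z_k\cap\ov D_k\cap\ov B_1\}\to\infty$;
\item[(b)] $u_k\to v$ locally uniformly, where $(v,D_\infty)$ is a convex pair. Moreover, if $y_k\in Z_k\cap\ov D_k$ and $y_k\to y$ along a further subsequence, then $y\in\ov D_\infty$ and $\theta_k(y_k,\rho)\to\theta_v(y,\rho)$ for all $\rho>0$.
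\end{enumerate}
\end{lemma}

\begin{proof}
If $\limsup_k\ell_k(0,R)=\infty$ for some $R$, then (a) follows from Lemma \ref{lem:lower}, applied with center $y$ and radius $R+1$, and from monotonicity. So assume that $\limsup_k\ell_k(0,R)<\infty$ for every $R$.

Along a subsequence, $u_k\to v$ locally uniformly. If $\dist(0,\R^N\setminus D_k)\to\infty$, put $D_\infty=\R^N$. Otherwise, let $D_\infty$ be the interior of a Kuratowski limit of the convex sets $\ov D_k$. In both cases $v=0$ outside $D_\infty$, and each compact subset of $D_\infty$ lies in $D_k$ for large $k$.

Any limit of points of $Z_k$ nearest to $x$ is a zero of $v$ at distance $|v(x)|$ from $x$. Hence $v$ is a signed distance, and these points converge to $\pi_v(x)$ whenever the latter is defined. Applying this to midpoints of rays gives $\ell_v(0,R)\le2\limsup_k\ell_k(0,R+1)<\infty$. By dominated convergence and \eqref{eq:bounded}, we can pass to the limit in \eqref{eq:balance} for continuous $\phi$, and in the integrals defining $\theta_k(y_k,\rho)$. In particular $\theta_v(0,1)>0$. So $v\not\equiv0$ and $D_\infty\neq\emptyset$, and $\ov D_\infty$ is the limit of $\ov D_k$.
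\end{proof}

Assume now that $D$ is connected and $u\not\equiv0$ in $D$. We consider centers $z\in Z\cap D$, or $z\in Z\cap\ov D$ for a convex pair. Then $\theta(z,\rho)>0$ for every admissible radius. This follows from Proposition \ref{prop:ucp} if $z\in D$, and for convex pairs from monotonicity, since $V$ is positive for large radii. Let
\[
\Sigma(u)=\Bigl\{z:\ \lim_{\rho\to0}\theta(z,\rho)\le M\Bigr\}.
\]
By monotonicity and lower semicontinuity, $\Sigma(u)$ is closed in $D$, and closed in $\R^N$ for a convex pair.

Let $z\in\Sigma(u)$ and $r_k\to0$. Lemma \ref{lem:compact} applies to $u_k=u_{z,r_k}$, and (a) is impossible because $\theta_k(0,1)\le M$. We call the limit $v$ a \emph{blow-up} at $z$. The function $\theta_v(0,\cdot)$ is constant, so $v$ is homogeneous by Proposition \ref{prop:mono}. By (b), limits of points of $\Sigma(u_k)$ belong to $\Sigma(v)$.

\begin{lemma}\label{lem:dim}
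The Hausdorff dimension of $\Sigma(u)$ is at most $N-2$. If $N=2$, then $\Sigma(u)$ is discrete, and $\Sigma(v)=\{0\}$ for every blow-up $v$.
\end{lemma}

\begin{proof}
For a blow-up $v$, let $H(v)$ be the largest linear subspace along which $v$ is translation invariant. Then $\dim H(v)\le N-2$, because a nonzero homogeneous signed distance depending on one variable has arbitrarily long rays with foot $0$.

If $y\in\Sigma(v)\setminus H(v)$ and $w$ is a blow-up of $v$ at $y$, then $H(w)\supset H(v)\oplus\R y$. Indeed, homogeneity gives $v_{y,r}(x+ay+rax)=(1+ra)\,v_{y,r}(x)$ for $a\in\R$ and small $r$, and we let $r\to0$.

Suppose that $\HH^s(\Sigma(u))>0$ for some $s>N-2$. We use two facts on the Hausdorff content $\HH^s_\infty$ \cite[Chapter 11]{Gi84}: it has the same null sets as $\HH^s$, and $\limsup_{r\to0}r^{-s}\HH^s_\infty(X\cap B_r(z))>0$ at $\HH^s$-a.e.\ point $z$ of any set $X$. Blow up at such a point of $\Sigma(u)$, along radii realizing the upper limit. Every open cover of the compact set $\Sigma(v)\cap\ov B_1$ covers $\Sigma(u_k)\cap\ov B_1$ for large $k$. Hence $\HH^s(\Sigma(v))>0$. Since $\HH^s(H(v))=0$, we can repeat the construction at a point outside $H(v)$. Each repetition increases the dimension of $H$, which is impossible.

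If $N=2$, the first two paragraphs show that $\Sigma(v)=\{0\}$. If points $z_k\ne z$ of $\Sigma(u)$ converged to $z\in\Sigma(u)$, a blow-up along $r_k=|z_k-z|$ would have a point of $\Sigma(v)$ on the unit circle.
\end{proof}

\subsection{Conclusion of the proof}

Let $u$ be as in Theorem \ref{thm:regularity}. By Lemma \ref{lem:balance} it is balanced in $D=\Omega$, and $(u,\Omega)$ is a convex pair when $\Omega$ is convex. We set $S=\Sigma(u)\cap\Omega$.

\begin{proof}[Proof of {\rm(1)}]
The dimension bound is Lemma \ref{lem:dim}. If $z\in\Gamma\setminus S$, then $\theta(z,r)>M$ for some small $r$. By lower semicontinuity, all the zeros of $u$ near $z$ belong to $F_r$. By Lemma \ref{lem:expansion} and its proof, they lie on a Lipschitz graph over $\nu(z)^\perp$. By \eqref{eq:expansion}, $u$ has opposite signs on the two bases of a small cylinder with center $z$ and axis $\nu(z)$. So in this cylinder $\Gamma$ is the whole graph, and $u$ has opposite signs on its two sides. Again by \eqref{eq:expansion}, the graph is differentiable at each point, with the $\alpha$-H\"older normal $\nu$.
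\end{proof}

\begin{proof}[Proof of {\rm(2)}]
Let $K\subset\Omega$ be compact, or let $K=\Omega$ if $\Omega$ is convex. Fix $r_0$ such that $(z,r_0)$ is admissible for all $z\in Z\cap\ov K$. By positivity, lower semicontinuity and monotonicity, $\theta(z,r)$ is bounded below by a positive constant for these $z$ and all $r\le r_0$.

\begin{claim}
There are $r_*,C_*>0$ such that, for $z\in\Gamma\cap K$ and $r\le r_*$, the set $\Gamma\cap\ov B_r(z)$ is covered by a set of $\HH^{N-1}$-measure at most $C_*r^{N-1}$ together with finitely many balls whose radii satisfy $\sum_ir_i^{N-1}\le2^{-N}r^{N-1}$.
\end{claim}

Suppose that the claim fails for $z_k$, $r_k\to0$ and $C_*=k$, and apply Lemma \ref{lem:compact} to $u_k=u_{z_k,r_k}$. In case (a), put $W=\emptyset$. In case (b), the set $\Sigma(v)\cap\ov B_1$ is compact and $\HH^{N-1}$-negligible by Lemma \ref{lem:dim}. We then let $W$ be a finite union of open balls which covers it and satisfies $\sum_ir_i^{N-1}\le2^{-N}$.

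In both cases there is $\rho>0$ such that, for all large $k$,
\[
\theta_k(y,\rho)\ge M\qquad\text{for every }y\in X_k:=(Z_k\cap D_k\cap\ov B_1)\setminus W .
\]
In case (a) this is clear. If it failed in case (b), there would be $k_j\to\infty$ and $y_j\in X_{k_j}$ with $\theta_{k_j}(y_j,1/j)<M$. By monotonicity and (b), any cluster point of $(y_j)$ would belong to $(\Sigma(v)\cap\ov B_1)\setminus W$, which is empty. By Lemma \ref{lem:expansion}, $\HH^{N-1}(X_k)$ is then bounded independently of $k$. This contradiction proves the claim.

Discard the balls of the claim which miss $\Gamma\cap K$, and replace each of the others by a ball of twice the radius centered in $\Gamma\cap K$. The new radii satisfy $\sum_ir_i^{N-1}\le r^{N-1}/2$, and the claim applies to each new ball. After $j$ steps, the corresponding sum for the remaining balls is at most $2^{-j}r^{N-1}$. So the points which remain at every step form an $\HH^{N-1}$-negligible set, and
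\[
\HH^{N-1}\bigl(\Gamma\cap K\cap\ov B_r(z)\bigr)\le\sum_{j\ge0}2^{-j}C_*r^{N-1}=2C_*r^{N-1}.
\]
Finitely many balls of radius $r_*$ centered in $\Gamma\cap K$ cover this set, and (2) follows.
\end{proof}

\begin{proof}[Proof of {\rm(3)}]
Let $N=2$. By Lemma \ref{lem:dim}, $\Sigma(u)$ is discrete. Let $v$ be a blow-up at $z\in S$. It is homogeneous and balanced in $\R^2$, with $\Sigma(v)=\{0\}$. By the proof of (1), its zeros other than the origin form finitely many half-lines, across which $v$ changes sign. They bound sectors of opening less than a straight angle, since $\ell_v(0,1)<\infty$.

Consider one half-line, and let $\omega_\pm$ be the openings of the adjacent sectors. The points whose foot lies on it at distance $r$ from the origin form a normal segment, which extends for a length $r\tan(\omega_\pm/2)$ on the two sides. By \eqref{eq:balance}, these lengths are equal. So all the sectors are congruent, and their number is even and at least four.

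Next, let $z\in\Sigma(u)$ and $y_k\in\Gamma\setminus\{z\}$ with $y_k\to z$. Blow up along $r_k=|y_k-z|$, so that, along a subsequence, $e_k=(y_k-z)/r_k\to e$ and $\nu(y_k)\to\nu$. Since $e\notin\Sigma(v)$, there is $\rho>0$ with $\theta_k(e_k,\rho)>M$ for large $k$. Passing to the limit in \eqref{eq:expansion} gives $\nabla v(e)=\nu$, and homogeneity gives $\nu\cdot e=v(e)=0$. Therefore $\Gamma$ is transversal to all small circles centered at $z$.

If $\Omega$ is convex, then $\ov\Gamma\cap\partial\Omega\subset\Sigma(u)$, by lower semicontinuity and the first assertion of Lemma \ref{lem:expansion}. So in all cases $\Gamma$ is a relatively closed $C^1$ curve, possibly disconnected or empty, in a small punctured disc around $z$. On this curve $|\cdot-z|$ is a proper local diffeomorphism into an interval. Hence the curve is a finite union of arcs ending at $z$.

For convex $\Omega$, the set $\Sigma(u)$ is compact and thus finite. It follows that $\Gamma\setminus S$ has finitely many components. Each of them borders two nodal domains, and if $\Gamma\ne\emptyset$ every nodal domain is bordered by one of them, since a finite set does not disconnect $\Omega$. This completes the proof.
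\end{proof}

\section{Proof of Corollary \ref{cor:genus}}\label{sec5}

On $C(\ov\Omega)$, consider the action
\[
I_\mu(v)=\int_\Omega\Bigl(1-\sqrt{1-|\nabla v|^2}-\frac\lambda2v^2-\mu G(v)\Bigr)dx\quad\text{if }v\in K_0,\qquad I_\mu(v)=+\infty\quad\text{otherwise}.
\]
It is even and bounded below, it satisfies the Palais--Smale condition in the sense of Szulkin, and its critical points solve \eqref{eq:main}; see \cite[Theorem 2.1]{BeJeMa14} and \cite[Section 2.1]{BCZa}. Let $\mathcal G_j$ be the closure, in the Hausdorff distance, of the family of compact symmetric subsets of $C(\ov\Omega)\setminus\{0\}$ of genus at least $j$. By \cite[Theorem 4.3 and its proof]{Sz86}, the $j$-th genus level $c_j(\mu)=\inf_{A\in\mathcal G_j}\sup_AI_\mu$ is a critical value whenever it is negative.

Set $J(v)=\int_\Omega G(v)$ and
\[
a_j=\sup\Bigl\{\min_AJ:\ A\in\mathcal G_j,\ A\subset K_0\Bigr\}.
\]
A small sphere in a $j$-dimensional subspace of $C_c^\infty(\Omega)$ shows that $a_j>0$. Since $I_\mu+\mu J$ is bounded on $K_0$ independently of $\mu$, we have $c_j(\mu)=-\mu a_j+O(1)$. So $c_j(\mu)$ is critical for large $\mu$, and every limit $u_\infty$ of solutions at this level satisfies $J(u_\infty)=a_j>0$. Alternative (2) follows.

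For $\varepsilon>0$, the set $\{v\in K_0:J(v)\ge\varepsilon\}$ is compact, symmetric and does not contain $0$. It therefore has finite genus, equal to that of one of its neighbourhoods, and $a_j\le\varepsilon$ as soon as $j$ exceeds this genus. Thus $a_j\to0$, and infinitely many limits are distinct.

Finally, the maximum of $J$ on $K_0$ is attained only at $\pm d$, where $d=\dist(\cdot,\partial\Omega)$. For $\varepsilon$ slightly below $J(d)$ the genus above is thus one, and so $a_j<J(d)$ for $j\ge2$. By Theorem \ref{thm:dichotomy}, a nonzero limit of constant sign has $\Gamma=\emptyset$ and equals $\pm d$. Hence the limits change sign for $j\ge2$. \qed

\appendix
\section{Technical results}\label{app}

We use the notation of Section \ref{sec2}. The identities below do not require $u$ to be balanced. The first is associated with the dilations of Lorentz--Minkowski space, and the third with its boosts.

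\begin{proposition}
Let $u$ be a signed distance with $u(0)=0$ and $L_\rho$ bounded. Then
\begin{align}
-\int g(u)\,\xi\,\psi(Q)\,dx&=NV(\rho)-2\int_{U_\rho}|x|^2\,dm+\int u\,g(u)\,\psi(Q)\,dx,\label{eq:A1}\\
\int|u|^\gamma\,\psi(Q)\,dx&=\int_{U_\rho}\bigl(\gamma\psi(q)+2t^2\bigr)|t|^{\gamma-1}\,dx\,dt.\label{eq:A2}
\end{align}
If $g(s)=|s|^{\gamma-2}s$, then also, for every $e\in\R^N$,
\begin{equation}\label{eq:A3}
\int g(u)\,\psi(Q)\,\pi\cdot e\,dx=(\gamma-1)\int_{U_\rho}\frac{x\cdot e}t\,\psi(q)\,dm .
\end{equation}
\end{proposition}

\begin{proof}
Let $\chi$ be the indicator function of $\{q<\rho^2\}$. Almost everywhere, $\nabla_x\psi(q)=-2x\chi$ and $\partial_t\psi(q)=2t\chi$. The functions
\[
f_0(x)=\int_0^{u(x)}g(t)\,\psi(q)\,dt,\qquad f_1(x)=\int_0^{u(x)}t\,g(t)\,\psi(q)\,dt
\]
are Lipschitz and vanish outside $L_\rho$. We have
\[
\dive(xf_0)=Nf_0-2|x|^2\int_0^ug(t)\chi\,dt+g(u)\,\psi(Q)\,(\xi+u),
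\]
and integrating over $\R^N$ gives \eqref{eq:A1}. Identity \eqref{eq:A2} follows by integrating $\partial_t(|t|^\gamma\psi(q))$ from $0$ to $u(x)$, and then in $x$.

For a power, $g$ is locally absolutely continuous and $g'(t)=(\gamma-1)g(t)/t$. Moreover,
\begin{align*}
g(u)\,\psi(Q)&=\int_0^ug'(t)\,\psi(q)\,dt+2\int_0^ut\,g(t)\chi\,dt,\\
e\cdot\nabla f_1&=u\,g(u)\,\psi(Q)\,e\cdot\nabla u-2(x\cdot e)\int_0^ut\,g(t)\chi\,dt .
\end{align*}
Multiply the first equality by $x\cdot e$ and add the second. This gives
\[
g(u)\,\psi(Q)\,(x-u\nabla u)\cdot e+e\cdot\nabla f_1=(x\cdot e)\int_0^ug'(t)\,\psi(q)\,dt,
\]
and \eqref{eq:A3} follows by integration over $\R^N$.
\end{proof}

\end{document}
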